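\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\Gb}{\Gamma_{\partial}}
\newcommand{\Gi}{\Gamma_{\mathrm{int}}}
\newcommand{\FF}{\mathcal{F}}

\title{Hex Meshability of Frame Fields Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frame fields, the three-dimensional counterpart of cross fields, are used to guide hexahedral (hex) meshing, but many of them correspond to no mesh. Local obstructions have been analyzed in detail, while a necessary and sufficient global condition has remained an open problem. We prove that no such condition can be checked by an algorithm. From any integer polynomial we construct a locally meshable frame field on the ball that is meshable if and only if the polynomial has a zero in positive integers. The field is boundary-aligned, the boundary has no feature curves, and every singular arc has index $\pm1/4$. When feature curves are allowed, it is already undecidable whether some hex mesh has a given singularity graph. The proof (i) replaces a Diophantine equation by linear inequalities and conditions on the number of turns of a spiral, (ii) encodes these in a stack of cross fields, (iii) shows that every mesh with the same singularities is such a stack, and (iv) hides the feature curves under a boundary layer. It follows that no list of verifiable obstructions to meshability is complete, and that the size of the smallest mesh of a meshable field has no computable bound.
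\end{abstract}

\section{Introduction}

Field-guided meshing first computes a field of local axes and then looks for a mesh with the same topology. In the plane, the second stage has a firm theoretical basis. Viertel and Osting \cite{VO} connected cross field design with the Ginzburg--Landau theory and proved that the separatrices of the resulting fields produce a quad layout, with T-junctions where limit cycles intervene. They close by pointing out that in three dimensions the topology of a field does not determine a hex mesh, and they call for a study of its singularities.

In three dimensions the singularities form a graph, and failure is common. Liu and Bommes \cite{LB} report that earlier methods produce a valid integer-grid map for 2\% of a benchmark set, and that making the field \emph{locally} meshable raises this to 58\%. Local meshability is not sufficient, however. The basic question remains: given a frame field or its singularity graph, is there a hex mesh that realizes it? See \cite{LZCSB,LB,Survey}. In this paper we show that this question is algorithmically unsolvable.

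\subsection{Contributions}

We give an algorithm that turns an integer polynomial $\Phi$ into two locally meshable frame fields, $\FF_\Phi$ and $\FF_\Phi^+$, on the three-dimensional ball. Each is meshable exactly when $\Phi$ has a zero in positive integers.

The field $\FF_\Phi$ has interior singular arcs of valence 3 and 5, and convex and concave feature curves on the boundary. If $\Phi$ has no zero, then no hex mesh even has the singularity graph of $\FF_\Phi$ (Theorem~\ref{thm:main}). Thus realizability of singularity graphs is undecidable, and so is every notion of meshability that lies between it and ours.

The field $\FF_\Phi^+$ has no feature curves, as is appropriate for a smooth domain. All of its singular arcs have valence 3 or 5, that is, index $\pm1/4$, and four arcs meet at each node (Theorem~\ref{thm:smooth}). So the difficulty does not come from the shape of the domain, from its topology, or from singularities of high order.

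In Corollary~\ref{cor:main} we deduce that non-meshability cannot always be certified, and that a search for a mesh cannot be cut off at any computable size. The only substantial result that we use without proof is the unsolvability of Hilbert's tenth problem.

\section{Previous Work}

We mention only work on the existence of fields and meshes. A broad survey is \cite{Survey}.

\subsection{Frame Field Design}

Nieser et al.\ \cite{NRP} introduced volume parameterization guided by a frame field, and smooth boundary-aligned fields can be computed by energy minimization \cite{HTWB,RSL}. Liu et al.\ \cite{LZCSB} compute a field from a prescribed singularity graph. Beben \cite{Beben} characterizes, by equations in a finite group, when boundary and singularity constraints extend to a frame field. These results concern the existence of a field, not of a mesh.

\subsection{Frame Field Guided Meshing}

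On surfaces, the realizability of a prescribed field topology is well understood. Shen et al.\ \cite{Shen} give a widely applicable sufficient condition, and a recent preprint of Zhu \cite{Zhu} gives a complete answer for closed surfaces. In volumes, non-meshable fields are analyzed in \cite{VSL,RCR}, and related obstructions for polycubes in \cite{SR}.

The closest results to ours are those of Liu et al.\ \cite{LZCSB} and Liu and Bommes \cite{LB}. The former enumerate the local configurations of bounded valence and prove a global index formula. The latter derive conditions for local meshability and give a repair algorithm. All of these conditions are necessary but not sufficient. Quantization methods such as \cite{BBC} produce a mesh once a valid seamless parameterization is available; the question here is whether one exists. If instead the boundary quad mesh is prescribed and the interior singularities are left free, the existence of a topological hex mesh is governed by simple parity conditions \cite{Mitchell,Erickson}.

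Several ingredients below are borrowed. Defining $x(x+1)$ as a least common multiple is a classical device \cite{TMR}, and the use of real numbers that are forced to be nearly integers goes back to Richardson \cite{Richardson}. Our spiral was suggested by the limit cycle example of \cite{VO}. Adding a boundary layer is the standard padding, or pillowing, operation \cite{MT}.

\section{Basic Definitions}

Throughout, angles are measured in units of $\pi/2$ and homeomorphisms are piecewise linear (PL).

\subsection{Hex Meshing}\label{sec:hex}

A \emph{hex mesh} is a compact connected 3-manifold $M$ obtained by gluing finitely many unit cubes along faces by isometries. A hex mesh \emph{of} a domain is a hex mesh with a homeomorphism onto that domain. As in the theory of integer-grid maps, the cells may therefore be curved. Lengths and angles always refer to the metric of the unit cubes.

The \emph{valence} of an edge is the number of cubes around it. An edge is \emph{singular} if its valence is not 4 in the interior, or not 2 on the boundary. The singular edges form the \emph{singularity graph} $\Gamma=\Gi\cup\Gb$, where $\Gi$ and $\Gb$ are the unions of the closed interior and boundary singular edges. It consists of straight \emph{arcs}, which end at \emph{nodes} or, in the case of an interior arc that meets $\partial M\setminus\Gb$, at \emph{free ends}. Boundary arcs are the feature curves. They are called \emph{convex} if they have valence 1 and \emph{concave} if they have valence 3. The components of $\partial M\setminus\Gb$ are \emph{patches}.

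Every point has a neighborhood made of octants, which is described by a triangulated sphere or disk, the \emph{link}. The vertices of the link are the \emph{directions} at the point, and two directions are \emph{neighbors} if they span a quadrant. Along an interior arc the link is a suspension whose poles point along the arc. The quadrants containing an arc form strips that run beside it for its whole length. We call these its \emph{separatrices}.

If every boundary vertex of a disk link lies in two triangles, then consecutive boundary triangles share their third vertex, so the link is a wheel. Consequently, if a direction $\nu$ at an interior point has no singular neighbor, then the link is a suspension with pole $\nu$.

\subsection{Frame Fields}

A homeomorphism between open subsets of hex meshes is \emph{axial} if each of its linear pieces takes the three coordinate axes to the three coordinate axes. It need not preserve lengths.

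\begin{definition}
A \emph{locally meshable frame field} on a compact 3-manifold $\Omega$ is a finite atlas of PL charts onto open subsets of hex meshes, with axial transition maps.
\end{definition}

The frame at a generic point is the pullback of the three axes. As for any field induced by a piecewise linear parameterization, it need not be orthogonal. The field is boundary-aligned, and it inherits a singularity graph, links and separatrices from its charts. As input to an algorithm, it is given by an atlas with rational data. We ask the field to agree exactly with a mesh near every point, and restricting the inputs in this way only strengthens an undecidability result.

\begin{definition}
A hex mesh $M$ has the \emph{same singularity graph} as $\FF$ if some homeomorphism $\varphi\colon\Omega\to M$ takes one graph to the other, and at each point the induced bijection of singular directions extends to an isomorphism of links. It has the \emph{same framed singularity graph} if, in addition, $\varphi$ takes octants to octants near each node and separatrices to separatrices along each arc.
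\end{definition}

\begin{definition}
The field $\FF$ is \emph{meshable} if it can be deformed into the field of a hex mesh of $\Omega$ through locally meshable fields whose charts vary continuously and whose framed singularity graph stays fixed.
\end{definition}

Meshability is thus the strongest of these three ways of being realized by a mesh.

\section{Correspondence Between Diophantine Equations and Winding Conditions}

Our constructions will impose strict linear inequalities on lengths, together with one nonlinear condition. Roughly, it says that a spiral of circumference $q$ and pitch $s$, confined to a band of height $r$, has room for a segment of length $p$.

\begin{definition}
For positive reals $p,q,r,s$, the \emph{winding condition} $W(p,q,r,s)$ holds
\begin{align*}
&\text{\emph{weakly} if}&& ns<r \ \text{ and }\ p<r+n(q-s) &&\text{for some integer } n\ge0,\\
&\text{\emph{strongly} if}&& ns<r,\quad p<nq \ \text{ and }\ s<q &&\text{for some integer } n\ge1.
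\end{align*}
A \emph{winding system} consists of finitely many positive real unknowns, strict homogeneous linear inequalities with integer coefficients, and winding conditions whose arguments are integer linear forms in the unknowns. Positivity of these arguments is counted among the inequalities. A solution is \emph{weak} or \emph{strong} according to the sense in which the winding conditions hold.
\end{definition}

From now on, a \emph{zero} of a polynomial means a zero in positive integers.

\begin{theorem}[Davis, Putnam, Robinson, Matiyasevich \cite{Matiyasevich,Davis}]\label{thm:H10}
No algorithm decides whether a polynomial with integer coefficients has a zero.
\end{theorem}

\begin{proposition}\label{prop:arith}
From an integer polynomial $\Phi$ one can compute a winding system in unknowns $u,\delta,X_1,\dots,X_m$ with the following properties. If $\Phi$ has a zero, the system has a rational strong solution. If the system has a weak solution, $\Phi$ has a zero whose entries are less than $1+\max_iX_i/u$.
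\end{proposition}

\begin{proof}
With additional unknowns, $\Phi=0$ becomes a system of linear equations and products $z=xy$. Products can be eliminated by the identity
\[
2xy=(x+y)(x+y+1)-x(x+1)-y(y+1).
\]
This gives an equivalent system in positive integers $x_1,\dots,x_m$, including the original unknowns, whose equations have the forms $\sum_{i\ge1}a_ix_i=a_0$ and $x_k=x_i(x_i+1)$. Choose an integer $C\ge100$ with $C\ge4\sum_{i\ge1}|a_i|$ for each linear equation.

Write $D(A,B)$ for $W(2A-\delta,\,2B,\,A+\delta,\,B)$. It holds strongly if $A/B$ is a positive integer and $\delta<2A$. If it holds weakly, then for some integer $n\geq0$,
\begin{equation}\label{eq:div}
A-2\delta<nB<A+\delta .
\end{equation}
The winding system consists of $C\delta<u$ together with
\begin{enumerate}
\item[(i)] for each $i$: $\ u<2X_i$, $\ D(X_i,u)$, and $W(X_i+u,\,u,\,u,\,C\delta)$;
\item[(ii)] for each linear equation: $\ -u<2\left(\sum_{i\ge1} a_iX_i-a_0u\right)<u$;
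\item[(iii)] for each equation $x_k=x_i(x_i+1)$:
\[
D(X_k,X_i),\qquad D(X_k,X_i+u),\qquad W(X_k-\delta,\,X_i+u,\,X_i+\delta,\,u).
\]
\end{enumerate}
Given an integer solution, take $u=1$, $X_i=x_i$, and $\delta$ small and rational. This is a strong solution. The last condition in (i) holds with $n=x_i+2$, and the last in (iii) with $n=x_i$.

Conversely, scale a weak solution so that $u=1$. By (i) and \eqref{eq:div} there are integers $x_i\ge1$ with $|X_i-x_i|<2\delta$. The last condition in (i) gives $X_i<n<1/(C\delta)$, so $\delta X_i<1/C$. By (ii),
\[
\Bigl|\sum a_ix_i-a_0\Bigr|<\tfrac12+2\delta\sum|a_i|<1,
\]
so the linear equations hold.

In (iii), write $X,Z,x,z$ for $X_i,X_k,x_i,x_k$, and let $(B,\beta)$ be $(X,x)$ or $(X+1,x+1)$. Since $B>1/2$, the integer $n$ supplied by $D(Z,B)$ is less than $2Z+1$. Hence
\[
|z-n\beta|<4\delta+2n\delta<6\delta+4\delta Z<10/C<1 .
\]
Thus $x$ and $x+1$ both divide $z$. The last condition in (iii) gives an integer $n<X+\delta$, so $n\le x$, with $Z<(n+1)X+2\delta$. Therefore
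\[
z<x(x+1)+2\delta x+6\delta<x(x+1)+10/C .
\]
As $z$ is a positive multiple of $x(x+1)$, it equals $x(x+1)$.
\end{proof}

\section{Frame Field Topology and Hex Mesh Structure}\label{sec:towers}

We now build solids by stacking flat surfaces. We first show that the singularity graph forces any mesh to be stacked in the same way. We then design changes of cross section that constrain the side lengths, and assemble them into a solid that encodes a given winding system.

\subsection{Towers and Their Singularities}

A \emph{polygon} is a disk with a flat metric that has finitely many interior cone points, of angle 3 or 5, and whose boundary consists of straight sides meeting at \emph{convex} corners of angle 1 and \emph{reflex} corners of angle 3. A polygon carries a parallel, boundary-aligned cross field.

Suppose that a properly embedded arc $\gamma$, the \emph{seam}, divides a polygon $Q$ into polygons $P$ and $F$. We say that $Q$ arises from $P$ by \emph{adding} the \emph{piece} $F$, and $P$ from $Q$ by \emph{removing} it, if the pair of angles of $P$ and $F$ is
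\begin{itemize}
\item $(1,1)$ or $(2,1)$ at each end of $\gamma$, and
\item $(2,2)$, $(1,3)$, $(3,1)$, $(1,2)$ or $(3,2)$ at every other point of $\gamma$.
\end{itemize}
Points of the last two kinds are \emph{posts}. A post is a corner of $P$ and a cone point of $Q$.

\begin{definition}\label{def:tower}
Let $Q_1,\dots,Q_N$ be polygons such that $Q_{k+1}$ arises from $Q_k$ by adding or removing a piece $F_k$. Put $F_0=Q_1$ and $F_N=Q_N$. Assume that
\begin{enumerate}
\item[(T1)] each $Q_k$ has a corner that lies on both $F_{k-1}$ and $F_k$, and
\item[(T2)] no polygon produced by a removal has a side with two reflex corners.
\end{enumerate}
For $z_0<\dots<z_N$, the solid $T=\bigcup_kQ_k\times[z_{k-1},z_k]$ is a \emph{tower}. Two towers have the same \emph{plan} if their steps correspond, with the same incidences and angles of corners, sides and seams, and with the same cone angles inside corresponding pieces.
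\end{definition}

A plan records no lengths. The cross fields and the vertical direction give a tower a locally meshable frame field. Its patches are the horizontal patches $F_0,\dots,F_N$ and vertical \emph{walls}.

\begin{lemma}\label{lem:structure}
A tower $T$ is a ball and has the following properties.
\begin{enumerate}
\item[(a)] The graph $\Gb$ is connected, and its arcs are convex or concave. Every patch is a disk with at least one convex arc on its boundary.
\item[(b)] Interior arcs are vertical, have valence 3 or 5, and end at posts or at free ends in horizontal patches. No arc has two free ends in the same patch.
\item[(c)] Three boundary arcs meet at each node. At a post the angles of the patches are $1,1,2$, with the angle 2 in the horizontal patch. At any other node they sum to 3 or 5.
\item[(d)] Every path in $T\setminus\Gi$ with ends on $\partial T$ is homotopic in $T\setminus\Gi$, with fixed ends, to a path in $\partial T$.
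\end{enumerate}
\end{lemma}

\begin{proof}
The slabs are balls, glued in a row along disks. Horizontal arcs are concave along seams and convex elsewhere. Vertical arcs lie over corners and cone points. This gives (b). Part (c) follows from the list of angles. A corner of $F_k$ of angle $\alpha$ that is not an end of the seam has patch angles $\alpha,1,1$, as does a post with $\alpha=2$. An end of the seam has patch angles $1,1,3$.

By (T1), a vertical boundary arc joins $\partial F_{k-1}$ to $\partial F_k$. So $\Gb$ is connected and all patches are disks. Each $F_k$ has a side off the seam, which is convex. A lowest arc of a wall is either convex or on the seam of a removal. In the second case, (T2) gives the wall a convex vertical arc. This proves (a).

For (d), build $T$ from the bottom. The first slab retracts to $F_0\subset\partial T$. A removal does not change the homotopy type of the complement of $\Gi$. An addition attaches to it, up to homotopy, the set $F_k\setminus\Gi$ along $\gamma\setminus\Gi$. Both sets lie in $\partial T$, so the property persists.
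\end{proof}

\begin{definition}
A hex mesh $M$ of a ball \emph{imitates} $T$ if
\begin{enumerate}
\item[(I1)] some homeomorphism $\partial T\cup\Gamma(T)\to\partial M\cup\Gamma(M)$ preserves the singularity graphs and their links, and
\item[(I2)] $M$ has property (d) of Lemma~\ref{lem:structure}.
\end{enumerate}
\end{definition}

In particular, a mesh with the same singularity graph as $T$ imitates $T$.

\begin{lemma}\label{lem:rigid}
A hex mesh that imitates $T$ is a tower with the same plan as $T$.
\end{lemma}

\begin{proof}
Name the patches and arcs of $M$ after those of $T$. We define an upward unit vector along $\partial M\setminus\Gi$. On a horizontal patch it is the inward or outward normal, as in $T$. A wall is a flat disk without cone points and has the same angles as in $T$. It therefore carries a parallel vector field that meets its boundary arcs just as the upward vector does in $T$. These definitions agree across arcs, because the valences are those of $T$.

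By (I2), parallel transport extends this vector to all of $M\setminus\Gi$. It is tangent to each interior arc, since the holonomy around an arc of valence 3 or 5 fixes only the axis of the arc. Since $M$ is simply connected, the vector field is the gradient of a function $z$. This function is constant on each $F_k$, and the arcs provided by (T1) give $z(F_0)<\dots<z(F_N)$.

The extrema of $z$ are attained on horizontal patches. Between two consecutive levels $z(F_k)$ there are no nodes, and all walls and singular arcs are vertical. This part of $M$ is thus the metric product of a surface and an interval. The first surface is $F_0$. At the level of $F_k$, the surface gains or loses $F_k$ along the concave arcs of $\partial F_k$, with the angles prescribed by the links, and does not change otherwise. By induction the surfaces are polygons and follow the plan of $T$.
\end{proof}

\subsection{Comparing Lengths}

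Three squares arranged around a vertex form a triangle with convex corners and one cone point. Two such triangles glued along a side form a \emph{bigon}, a polygon with two convex corners and two sides. By scaling, these sides can have any given length. We use bigons in two operations on a polygon $P$; see Figure~\ref{fig:ops}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.75]
\fill[gray!15] (-4,-1) rectangle (4,0);
\draw (-4,0)--(4,0);
\draw (1.3,0) arc (0:180:1.3);
\draw (3,0) arc (0:180:3);
\foreach \x in {-2.7,-1.6,-.4,.9,3.5} \fill (\x,0) circle (2.5pt);
\draw[very thick] (-2.7,0)--(-1.6,0) (.9,0)--(3.5,0);
\node at (-2.15,-.5) {$I$}; \node at (2.2,-.5) {$J$}; \node at (0,-.55) {$P$};
\node at (0,.55) {\small bigon}; \node at (0,2.1) {\small rectangle};
\begin{scope}[xshift=8cm]
\draw[fill=gray!15] (1.4,-1)--(1.4,2.4)--(2.2,2.4)--(2.2,3.8)--(-.8,3.8)--(-.8,3)
 --(0,3)--(0,-.4)--(.7,-.4)--(.7,-1)--cycle;
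\foreach \y in {.3,.9,1.5,2.1} \draw[dashed,->] (0,\y)--(1.4,\y);
\draw[dashed,->] (0,2.7)--(2.2,2.7);
\node at (2.5,3.2) {$e$}; \node at (.7,4.15) {$f$};
\node at (-1.15,3.4) {$e'$}; \node at (-.45,1.3) {$H$};
\end{scope}
\end{tikzpicture}
\caption{\textbf{(left)} A comparison, with $\partial P$ drawn straight and its corners drawn as dots. \textbf{(right)} A key. Once a rectangle is wrapped around it, a horizontal line that leaves the stem on the right returns on the left, higher by $\varepsilon=e-e'$.}
\label{fig:ops}
\end{figure}

\emph{Spacer.} Choose an arc of $\partial P$ that has all the corners in its interior. Add a bigon along this arc, and then remove it.

\emph{Comparison $I\prec J$.} Let $I$ and $J$ be disjoint closed arcs of $\partial P$, each a union of sides. Choose an arc $I'\supset I$ with ends inside the two sides adjacent to $I$, and an arc $J'\subset J$ with ends inside the first and last sides of $J$. Let $G$ be one of the two arcs between $I'$ and $J'$. First add a bigon along $G$. Next add a rectangle, gluing three consecutive sides to $I'$, the other side of the bigon, and $J'$. Finally remove the bigon and the rectangle together, as one piece.

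The rectangle exists only if $|I'|=|J'|$. In a \emph{loose tower} we drop this requirement. We use two half-rectangles, of widths $|I'|$ and $|J'|$, and glue them to each other by a linear rescaling. A loose tower still carries a locally meshable frame field, since rescaling the width of one half gives a chart across the joint with axial transitions. Lemma~\ref{lem:structure} holds for loose towers, and Lemma~\ref{lem:rigid} holds when $T$ is loose, with the same proofs. The word \emph{tower} alone always means that all gluings are isometric.

\begin{lemma}\label{lem:compare}
In any tower, steps that follow the plan of a spacer or a comparison return the polygon with which they began. For a comparison $I\prec J$ we have $|I|<|J|$.
\end{lemma}

\begin{proof}
Let $Q$ be the polygon before the removal, let $\gamma$ separate $P$ from the material just added, and let $\gamma'$ be the seam of the removal. By the plan, $\gamma$ and $\gamma'$ leave the same reflex corner of $Q$ in the same direction. Each continues with angle 2 on the side of its piece, also at cone points, until it reaches $\partial Q$. Hence $\gamma'=\gamma$.

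The second piece of a comparison has four convex corners and no cone points, so it is a rectangle. Thus $|I|<|I'|=|J'|<|J|$.
\end{proof}

\subsection{Counting Turns of a Spiral}

Two further operations produce a winding condition.

\emph{Key.} A key is the planar polygon with successive vertices
\begin{gather*}
(w,-d'),\ (w,h),\ (w+a,h),\ (w+a,h+e),\ (-a',h+e),\\
(-a',h+\varepsilon),\ (0,h+\varepsilon),\ (0,-d),\ (w',-d),\ (w',-d'),
\end{gather*}
where all parameters are positive, $w'<w$, $d<d'$, and $\varepsilon<e$. We add it to $P$ by gluing its bottom side to a \emph{dock}, which is a side of $P$ of the same length with two convex corners. Four sides of the key will be measured. Their lengths are
\[
e,\qquad f=a'+w+a,\qquad e'=e-\varepsilon,\qquad H=h+\varepsilon+d .
\]

\emph{Winding.} Put $b=e+e'+2f$. Add the rectangle $R=[w,b]\times[0,h]$ to the key as follows. Glue its left side to $\{w\}\times[0,h]$. Glue its top side to the five sides of the key from $(w,h)$ to $(0,h+\varepsilon)$, whose total length is $b-w$. Glue its right side by $(b,y)\mapsto(0,y+\varepsilon)$. The four convex corners on this seam are posts. A horizontal line now spirals around them, rising by $\varepsilon$ in each turn of length $b$.

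Write $[x,y]$ for the point at distance $x$ along the horizontal line from $(0,y)$. Choose $0<y_0<y_1<\varepsilon$ and $w<x_0<\min(L,b)$ such that, for some integer $n\ge1$,
\begin{equation}\label{eq:fit}
L<nb\qquad\text{and}\qquad y_1+(n-1)\varepsilon<h .
\end{equation}
Then $\{[x,y]:0\le x\le L,\ y_0\le y\le y_1\}$ is an embedded rectangle, the \emph{fin}. Cut along the seam
\[
[0,y_1]\to[L,y_1]\to[L,y_0]\to[x_0,y_0]\to[x_0,0]
\]
and remove the part containing the corner $(0,\varepsilon)$. The fin stays, and the new polygon has a side of length $L$. The fin is \emph{short} if \eqref{eq:fit} holds with $n=1$.

The number of turns of the fin is not part of the plan, which is why a fixed singularity graph can refer to an unbounded integer. The next lemma limits that integer in terms of the measured sides.

\begin{lemma}\label{lem:wind}
Suppose that a tower follows the plan of adding a key, performing spacers and comparisons, and then winding. Let $e,f,e',H,L$ be the lengths of the corresponding sides, and put $\varepsilon=e-e'$ and $b=e+e'+2f$. If $\varepsilon>0$, then some integer $n\ge0$ satisfies
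\[
n\varepsilon<H\qquad\text{and}\qquad L<n(b-\varepsilon)+H+f .
\]
\end{lemma}

\begin{proof}
The piece corresponding to the key has no cone points, so it immerses isometrically in the plane. Its boundary has the turns of a key, which makes it a simple curve: its left and right parts are monotone in $y$ and are separated by a vertical line. The piece is therefore embedded. By Lemma~\ref{lem:compare} it is still present when the next permanent piece, a rectangle $R$, is added. Let $h$ be the height of $R$. We can then use the coordinates above, except that $d$ and $d'$ need not be positive.

By the plan, the seam of the removal starts at a point $(0,y_1)$ with $-d<y_1<\varepsilon$. It begins with a straight segment $\sigma$ of length $L$, perpendicular to the boundary. This segment does not meet itself or a cone point, and does not return to the boundary.

Let $n\ge0$ be the least integer with $y_1+n\varepsilon\ge h$. Then $y_1+n\varepsilon<h+\varepsilon$, so
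\[
n\varepsilon<h+\varepsilon-y_1<H .
\]
Follow the line that begins with $\sigma$. If $y_1\le0$, it reaches the boundary at $(w,y_1)$. Then $L<w<f$, which suffices because $b>\varepsilon$.

If $y_1>0$, the line makes $n$ full turns and then runs from $(0,y_1+n\varepsilon)$ to $(w+a,y_1+n\varepsilon)$. Its length so far is less than $nb+f$. If $y_1+n\varepsilon=h$, it has reached a cone point. Otherwise it enters $R$ through the top side and runs vertically downward in $R$. If $n=0$, it reaches the boundary after a further distance $h<H$. If $n\ge1$, it meets its own last turn after a further distance
\[
h-y_1-(n-1)\varepsilon<H-n\varepsilon .
\]
In every case $L<nb+f+H-n\varepsilon$.
\end{proof}

\subsection{Building a Frame Field from a Winding System}

The first polygon of our tower, the \emph{base}, has only convex corners and can be given arbitrary side lengths $\ell_1,\ell_2,\dots$. To make it, fix $0<\eta<\frac12\min_i\ell_i$. Form a closed collar in which rectangles of size $(\ell_i-2\eta)\times\eta$ alternate with corner squares of side $\eta$. Glue its inner boundary to the rim of an open box made of five squares of suitable size. The inner corners of the collar become cone points of angle 5, and the box has four cone points of angle 3.

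\begin{algorithm}[Encoding a winding system in a loose tower]\label{alg}
\mbox{}\\
\textbf{Input:} A winding system. \quad\textbf{Output:} A loose tower.
\begin{enumerate}
\item For each condition $W(p,q,r,s)$, introduce names $e,f,e',H,L$ for the sides of a key and a fin, together with the inequalities
\begin{equation}\label{eq:four}
e+e'+2f<q,\qquad s<e-e',\qquad H+f<r,\qquad p<L .
\end{equation}
\item Write each of these, and each inequality of the system, as $v_1+\dots+v_k<v'_1+\dots+v'_l$ with $k,l\ge1$. Every term is an unknown or a named side, and repetitions are allowed.
\item In the base, reserve a side for each unknown and a dock for each winding condition. For each inequality, reserve an arc $I=I_1\cup\dots\cup I_k$ of $k$ sides and an arc $J=J_1\cup\dots\cup J_l$ of $l$ sides. Separate all reserved parts by two unused sides. To \emph{test} the inequality means to perform the comparisons $v_i\prec I_i$ for all $i$, $J_j\prec v'_j$ for all $j$, and $I\prec J$.
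\item Test the inequalities of the system. Then, for each winding condition, add its key, test the first three inequalities of \eqref{eq:four}, wind, and test the fourth.
\item Insert a spacer before the first operation and after every operation.
\end{enumerate}
\end{algorithm}

Condition (T1) holds. A polygon between two operations has all its corners on the seam of the adjacent spacer, and at least one on the other adjacent piece. Within an operation, each addition creates a reflex corner that lies on the next piece. Condition (T2) holds because the base has no reflex corners, and neither a key nor a winding leaves two consecutive ones.

The algorithm fixes the plan but not the lengths. Since comparisons may be loose, we can choose any rational lengths that give keys of the stated shape, matching docks, and short fins. No inequality of the system needs to hold. The next lemma shows that the choice is immaterial.

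\begin{lemma}\label{lem:deform}
Let $T$ and $T'$ be loose towers built by Algorithm~\ref{alg} from the same system, with fins of any length satisfying \eqref{eq:fit}. There is a homeomorphism $T\to T'$ such that the field of $T$ deforms into the pullback of the field of $T'$, through locally meshable fields with a fixed framed singularity graph.
\end{lemma}

\begin{proof}
We use the following observation. If a seam and its marked points are reparameterized continuously, the reparameterization extends continuously over the added piece, by homeomorphisms that are axial near corners, posts and cone points. The product of such a homeomorphism with the vertical interval preserves octants at nodes and separatrices along arcs.

First we shorten the fins. Let $Q$ be the polygon from which a fin is cut. Its tip can be pulled back by an isotopy of $Q$ that slides points along the spiral, is a translation near the tip, and is supported away from $\partial Q$ and the cone points. Apply the isotopy in full near the top of the slab over $Q$, and let it taper to the identity near the bottom. The region of tapering contains no singular arc. In the higher slabs, restrict the isotopy to what remains of $Q$ and extend it over the added pieces. These pieces can be resized freely, since comparisons may be loose. We may therefore assume that $T$ and $T'$ have short fins.

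Record the ends of the arcs used in spacers and comparisons by their relative positions along the sides. These positions, the levels $z_k$, and the parameters of the base, keys and short fins are subject only to linear constraints. So $T$ and $T'$ are joined by a segment of loose towers. Along it, the corners, cone points and seams move continuously and without collisions. Follow them by homeomorphisms of the base that are axial near corners and cone points. Extend these over each added piece in turn, taking care that the seams of the short fins correspond. Pulling back the fields gives the deformation.
\end{proof}

For a polynomial $\Phi$, let $T_\Phi$ be a loose tower with rational lengths and short fins, built from the system of Proposition~\ref{prop:arith}. It is a PL ball, so a homeomorphism onto a fixed ball can be found by searching through subdivisions. Let $\FF_\Phi$ be the resulting field on the fixed ball. It is computable from $\Phi$.

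\begin{theorem}\label{thm:main}
The field $\FF_\Phi$ is locally meshable, its interior arcs have valence 3 or 5, and its boundary arcs have valence 1 or 3. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Phi$ has a zero in positive integers;
\item[(ii)] $\FF_\Phi$ is meshable;
\item[(iii)] some hex mesh has the same singularity graph as $\FF_\Phi$;
\item[(iv)] some hex mesh imitates $T_\Phi$.
\end{enumerate}
If a mesh as in (iv) has $\mu$ cubes, then $\Phi$ has a zero with entries at most $12\mu$.
\end{theorem}

\begin{proof}
The valences are given by Lemma~\ref{lem:structure}, and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is immediate.

\emph{(iv)$\Rightarrow$(i).} By Lemma~\ref{lem:rigid}, the mesh is a tower with the plan of $T_\Phi$. By Lemma~\ref{lem:compare}, the reserved sides other than docks keep their lengths throughout, and every test gives
\[
\sum v_i<|I|<|J|<\sum v'_j .
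\]
So the lengths of the sides reserved for the unknowns satisfy the inequalities of the system, and \eqref{eq:four} holds for each winding condition. Thus $b<q$ and $\varepsilon>s>0$, and Lemma~\ref{lem:wind} gives an integer $n\ge0$ with
\[
ns\le n\varepsilon<H<r,\qquad p<L<n(b-\varepsilon)+H+f<n(q-s)+r .
\]
We have a weak solution, and Proposition~\ref{prop:arith} gives a zero. Each unknown counts the edges of a boundary arc, so $u\ge1$ and $X_i\le12\mu$. This proves the bound.

\emph{(i)$\Rightarrow$(ii).} Take a rational strong solution, and give the sides for the unknowns these lengths. All further choices are rational. For a winding condition that holds strongly with the integer $n$, choose $\varepsilon$, $b$ and $L$ with
\[
s<\varepsilon<b<q,\qquad n\varepsilon<r,\qquad p<L<nb .
\]
Choose $\theta,d,f>0$ so small that $n\varepsilon+\theta+d+f<r$, $\ 2f<b-\varepsilon$, and $f<L$. Set
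\begin{gather*}
h=(n-1)\varepsilon+\theta,\qquad e'=\tfrac12(b-\varepsilon-2f),\qquad e=e'+\varepsilon,\\
w=a=a'=f/3,\qquad w'=w/2,\qquad d'=2d,\qquad x_0=f,
\end{gather*}
and take $0<y_0<y_1<\min(\theta,\varepsilon)$. Then \eqref{eq:fit} and \eqref{eq:four} hold. Give the dock length $w-w'$.

Every inequality to be tested is now true. For each, take $|I_i|$ slightly larger than $v_i$ and $|J_j|$ slightly smaller than $v'_j$, so that $|I|<|J|$. Make the unused sides longer than every $J$. Then each comparison can be made with $|I'|=|J'|$. When the longer arc is a single side, enlarge the shorter arc slightly. In the last comparison of a test, take $J'$ to be nearly all of $J$ and extend $I$ into the unused sides.

The result is a tower made of rectangles with rational dimensions and isometric gluings. After scaling, unit squares tile all its polygons compatibly, and unit cubes tile its slabs. It is thus a hex mesh, and $\FF_\Phi$ is meshable by Lemma~\ref{lem:deform}.
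\end{proof}

\section{Treating Domains with Smooth Boundary}

We remove the feature curves by padding. For a loose tower $T$, let $T^+=T\cup(\partial T\times[0,1])$, with the product field on the added layer. In this section $\Gb$ always denotes the boundary arcs of $T$. In $T^+$ they are interior arcs of valence 3 and 5. Each has one new \emph{outer} separatrix and two \emph{tangent} separatrices, which lie in the adjacent patches of $T$. A concave arc also has two \emph{normal} separatrices, each pointing along the inward normal of one of these patches.

At each node there is one new direction $o$, whose neighbors are the directions tangent to $\partial T$. Its valence is the sum of the patch angles. By Lemma~\ref{lem:structure}(c), $o$ is regular at a post. At any other node it starts a \emph{spoke}, an arc of valence 3 or 5 that runs to $\partial T^+$. Interior arcs with free ends are simply prolonged. So $T^+$ has no boundary arcs, and four arcs meet at each of its nodes.

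An arbitrary mesh with these singularities is not obviously a padded mesh, since some other part of its singularity graph might come closer to the boundary than the inner ends of the spokes. The next lemma excludes this.

\begin{lemma}\label{lem:peel}
If a hex mesh $M^+$ has the same framed singularity graph as $T^+$, then removing some layers of cubes from its boundary leaves a hex mesh $M$ that imitates $T$.
\end{lemma}

\begin{proof}
Use the homeomorphism $\varphi\colon T^+\to M^+$ to name the arcs, directions and separatrices of $M^+$. Call an arc \emph{exposed} if it has an end on the sphere $S=\partial M^+$. Spokes are exposed, and arcs of $\Gb$ are not.

All links on $S$ are wheels, so every point of $S$ has a unique inward normal. Let $t>0$ be maximal such that following the normals embeds $S\times[0,t)$, locally isometrically, as an open \emph{collar} in $M^+$. Let $j(x)$ be the point reached from $x\in S$ at time $t$, and let $\nu(x)$ be the direction at $j(x)$ that points back along the normal. Near $(x,t)$, the closed collar fills the octants that contain $\nu(x)$. The map $j$ is locally injective, and its image misses $S$. We record three facts.
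\begin{enumerate}
\item[(A)] If $\nu(x)$ is singular, its arc is exposed.
\item[(B)] Suppose that $\nu(x)$ has a singular neighbor, belonging to an arc $\alpha$. The link along $\alpha$ is a suspension, so the collar reaches all of $\alpha$, including both ends, along one and the same separatrix. We call this a \emph{contact}. An exposed arc has no contact.
\item[(C)] Call $x$ \emph{double} if $j(x)=j(x')$ for some $x'\ne x$. The double points form a closed set. If $x$ is double and $\nu(x)$ has no singular neighbor, then the link is a suspension by Section~\ref{sec:hex}, and $\nu(x')$ is its other pole. All points near $x$ are then double.
\end{enumerate}

\emph{Step 1: There is a contact.} Otherwise, by (C), either all points are double or none is. In the first case the closed collar is open, so it is all of $M^+$. Then $M^+$ has no nodes, which is false. In the second case $j(S)$ is an embedded surface containing no singular edge, and the collar extends beyond $t$.

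\emph{Step 2: Every contact is along an outer separatrix.} Suppose that $j(x)$ is a node and $\nu(x)$ is tangent to $\partial T$. Then $o$ is a neighbor of $\nu(x)$, so by (B) the node has no spoke and is a post. By (A), $\nu(x)$ does not point along $\Gb$. By Lemma~\ref{lem:structure}(c), only one possibility remains:
\begin{enumerate}
\item[($*$)] the node is a post, and $\nu(x)$ points into the horizontal patch, perpendicular to the seam.
\end{enumerate}

Consider a contact along a tangent separatrix. By ($*$), the arc lies on a seam, both its ends are posts, and the adjacent arcs of the seam also have tangent contacts. Continuing along the seam we reach its end, which is not a post. This is a contradiction.

Consider next a contact along the separatrix normal to a patch $F$. At an end of the arc, ($*$) would make the contact tangent. So there $\nu$ is an interior vertex of the link of $T$. Follow the boundary of this link across the corner of $F$. Each intermediate vertex lies in two triangles, so all the triangles along this corner have apex $\nu$. The next arc of $\partial F$ therefore also has a contact in the direction normal to $F$. It is not convex, because the only triangle of a convex arc has no interior vertex. Going around $\partial F$, we find that all its arcs are concave. This contradicts Lemma~\ref{lem:structure}(a).

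Finally, consider a contact on an interior arc of $T$. The arc is not exposed, so it ends at a post. There $\nu$ is horizontal, and by (A) it does not point along the seam. The angles on the two sides of the seam are at most 3, so $\nu$ is a neighbor of one of the two arcs of the seam. That arc has a tangent or normal contact, which we have excluded.

\emph{Step 3: Removing the collar.} At each end of an arc with an outer contact we have $\nu=o$, so all three arcs of $\Gb$ at that node have outer contacts. Since $\Gb$ is connected, all its arcs do. If $j(x)\in\Gb$, then $\nu(x)$ has a singular neighbor. This follows from (A) inside an arc, and from Section~\ref{sec:hex} at a node. By Step 2, $\nu(x)$ is then the outer direction. Hence no point over $\Gb$ is double. By (C) and Step 2 the set of double points is open and closed, so it is empty.

Thus $j$ is an embedding. Its image contains vertices, so $t$ is an integer. The complement $M$ of the collar is a hex mesh of a ball, with boundary arcs $\Gb$ and with the same links as $T$. Near $\Gb$, the map $\varphi$ takes $\partial T$ to $\partial M$. Since $\Gb$ is connected, the patches of $M$ are disks and correspond to those of $T$.

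\emph{Step 4: The interior arcs.} It remains to prove (I2) and to show that free ends lie in corresponding patches. Prolong the interior arcs of $T$ and of $M$ straight through the respective collars. Up to homeomorphism, this does not change the pairs $(T,\Gi)$ and $(M,\Gi)$. At a free end the prolongation is singular, so $\varphi$ respects it.

The prolongations at posts are not singular, and we move them. Each maximal run of posts on a seam lies on a path $\beta\subset\Gb$ between two nodes with spokes. The part of the collar over $\beta$ is a disk, and these disks have disjoint interiors. Slide the prolongations within the disk, keeping their inner ends fixed and their outer ends on the boundary, until they run close to $\beta$ and then close to one of the two spokes. There the disk consists of separatrices. So $\varphi$ takes the moved arcs into the corresponding disk of $M^+$, where they can be slid back. The pairs $(T,\Gi)$ and $(M,\Gi)$ are therefore homeomorphic, which gives (I2).

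Let $\lambda$ be a closed curve in a patch $F$ of $T$ running close to $\partial F$. Then $\varphi(\lambda)$ is such a curve in the corresponding patch of $M$, and the slides avoid both curves. The linking number of $\lambda$ with a prolonged arc counts, modulo 2, the free ends of that arc in $F$. The same holds in $M$, and $\varphi$ preserves these numbers. By Lemma~\ref{lem:structure}(b), they determine the patch of every free end. This completes (I1).
\end{proof}

Let $\FF_\Phi^+$ be the field of $T_\Phi^+$, transferred to the fixed ball as before.

\begin{theorem}\label{thm:smooth}
The field $\FF_\Phi^+$ is locally meshable and computable from $\Phi$. It has no boundary arcs, all its arcs have valence 3 or 5, and four arcs meet at each node. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Phi$ has a zero in positive integers;
\item[(ii)] $\FF_\Phi^+$ is meshable;
\item[(iii)] some hex mesh has the same framed singularity graph as $\FF_\Phi^+$.
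\end{enumerate}
If a mesh as in (iii) has $\mu$ cubes, then $\Phi$ has a zero with entries at most $12\mu$.
\end{theorem}

\begin{proof}
If (i) holds, pad the mesh and the deformation given by Theorem~\ref{thm:main}. This proves (ii), which implies (iii). If (iii) holds, Lemma~\ref{lem:peel} gives a smaller mesh that imitates $T_\Phi$, and Theorem~\ref{thm:main} gives (i) and the bound.
\end{proof}

\begin{corollary}\label{cor:main}
Consider locally meshable frame fields on the ball with no feature curves and with all singular arcs of index $\pm1/4$.
\begin{enumerate}
\item[(a)] No algorithm decides whether such a field is meshable.
\item[(b)] There is no system of algorithmically verifiable certificates in which exactly the non-meshable fields have a certificate.
\item[(c)] No computable function of the input size bounds the number of cubes in the smallest mesh of a meshable field.
\end{enumerate}
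If convex and concave feature curves are allowed, the same statements hold for the existence of a hex mesh with a given singularity graph.
\end{corollary}

\begin{proof}
Part (a) follows from Theorems~\ref{thm:H10} and~\ref{thm:smooth}. Given certificates as in (b), we could search simultaneously for a zero of $\Phi$ and for a certificate for $\FF_\Phi^+$. Given a bound as in (c), we could bound the smallest zero of $\Phi$. Either would contradict Theorem~\ref{thm:H10}. For the last statement, use Theorem~\ref{thm:main} instead.
\end{proof}

\section{Discussion and Future Directions}

We have shown that the passage from a cross field to a quad layout has no three-dimensional analogue that both preserves the singularities and recognizes when this is impossible. Further necessary conditions and further sufficient conditions for meshability can certainly be found, but conditions that can be checked will always leave a gap. A method that terminates on every input must give up on some meshable fields or change their singularities. The third dimension is used at a specific point of the proof. The spiral is measured from below and the fin from above, and in the slab between them the fin can be unwound without crossing a singular arc.

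The results have limitations. Our fields are constructed by hand, and we do not claim that they minimize a Dirichlet or Ginzburg--Landau energy. Whether meshability is decidable for energy minimizers is a natural next question. The meshes we produce are topological, and we make no claim about element quality. Without feature curves, our proof uses the separatrices along the arcs, which a frame field determines but a singularity graph alone does not record. We do not know whether they can be dropped from Theorem~\ref{thm:smooth}.

It would also be useful to identify large decidable classes. Our construction relies on nodes, and Zhang et al.\ \cite{ZCFM} show that nodes of a hex mesh can be decomposed into singular curves. This suggests studying fields whose singular arcs are disjoint. Another direction is to permit extra singularities, much as \cite{VO} permits T-junctions, and to bound how many are needed to make a given field meshable.

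\end{document}
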